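\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Tree modules and Kac polynomials\\[4pt] of quivers with many arms}

\vspace*{0.8cm}
{\bf Abstract}\\[4pt]
\parbox[t]{4.5in}{
Kinser asked whether the number of tree modules of a given dimension vector is
always at least the value at $1$ of the Kac polynomial. We prove that this is
so for any quiver and dimension vector once sufficiently many arms have been
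attached, whatever their lengths, orientations and dimensions. The inequality
is then strict, and the ratio of its two sides tends to $1$. In particular, for
star-shaped quivers with a given central dimension and strictly decreasing
arms, the inequality holds with at most finitely many exceptions.}
\end{center}

\section{Introduction}

Let $Q$ be a quiver and $d$ a dimension vector. A tree module is an
indecomposable representation of $Q$ whose matrices, in a suitable basis, have
as few non-zero entries as indecomposability permits. Ringel~\cite{ringel}
proved that exceptional representations are tree modules, and asked whether
there is a tree module for every positive root. Weist~\cite{weist} showed that
there is one for every imaginary Schur root.

Kinser~\cite{kinser} proposed a quantitative form of this problem. He asked
whether the number $t_Q(d)$ of tree modules of dimension vector $d$ satisfies
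\begin{equation}\label{ineq}
t_Q(d)\geq A_Q(d,1),
\end{equation}
where $A_Q(d,q)$ is the Kac polynomial. This is what one would expect if the
indecomposables were arranged in affine cells, as suggested by
Kac~\cite{kac}, with a tree module in each cell.

Kinser verified (\ref{ineq}) for real Schur roots, for affine quivers, and for
the quiver with $g$ loops in dimension at most $6$. For the last of these he
also showed, using work of Helleloid and Rodriguez-Villegas~\cite{hrv}, that in
every dimension the two sides have the same leading term in $g$. Franzen and
Weist~\cite{fw} expressed $A_Q(d,1)$ in terms of the universal cover of $Q$,
which gives equality when all the roots of the cover lying over $d$ are
exceptional. Kinser and Weist~\cite{kw} constructed cells around tree modules
for some further roots, including those of the subspace quivers with central
dimension $2$.

Covering theory gives no information when $Q$ is itself a tree, as star-shaped
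quivers are. Here we treat a class which includes such quivers. We start from
any connected quiver and dimension vector, and attach at least $k$ arms, each
carrying a non-trivial flag, at every vertex of dimension greater than $1$. We
show that
$$1+\frac3k+O(k^{-2})\ \leq\ \frac{t_Q(d)}{A_Q(d,1)}\ \leq\ 1+O(k^{-1}),$$
uniformly in the choice of the arms, and we find the common asymptotic value of
$t_Q(d)$ and $A_Q(d,1)$ (Theorem~\ref{main}). So (\ref{ineq}) holds for large
$k$, and it cannot be improved by a constant factor. The result applies in
every central dimension to the star-shaped and comet-shaped quivers, whose Kac
polynomials arise in the study of character varieties~\cite{hlrv}. We do not
settle Kinser's question, or Ringel's, for arbitrary $Q$ and $d$.

Our method is to compare both sides of (\ref{ineq}) with a third number, which
counts spanning trees in graphs attached to the Schubert cells of a product of
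flag varieties. These graphs were used by Gunnells, Letellier and
Rodriguez-Villegas~\cite{glrv} to count the orbits of a torus. We need the
orbits of a product of general linear groups instead. When there are many arms,
passing from the torus to this group divides the number of trees by the order
of the Weyl group, up to a negligible error. In the Kac polynomial it also
produces a negative term of relative size $1/k$, and this term decides the
inequality.

The paper is arranged in the following way. We give the definitions in \S2, and
in \S3 we describe representations of quivers with arms by flags. The spanning
trees are introduced and counted in \S4. They are used in \S5 and \S6 to bound
the number of tree modules from below and from above. In \S7 we collect some
facts on the lattice of set partitions, which we apply in \S8 to evaluate the
Kac polynomial at $1$. The two counts are compared in \S9.

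\section{Tree modules and Kac polynomials}

Quivers are finite, and may have loops and oriented cycles. Except in \S8, we
work over an algebraically closed field $F$ of arbitrary characteristic.

Let $X$ be a representation of $Q$, with a basis chosen at each vertex. The
{\em coefficient quiver} has the basis vectors as its vertices, and one arrow
for each non-zero entry in the matrices of $X$. We call $X$ a {\em tree module}
if it is indecomposable and, for some choice of bases, the underlying graph of
its coefficient quiver is a tree~\cite{ringel}. The non-zero entries can then
be made equal to $1$ by rescaling the bases. Hence the number $t_Q(d)$ of
isomorphism classes of tree modules of dimension vector $d$ is finite.

\begin{theorem} (Kac~\cite{kac})
There is a polynomial $A_Q(d,q)\in\mathbb{Z}[q]$ whose value at each prime
power $q$ is the number of isomorphism classes of absolutely indecomposable
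representations of $Q$ over $\Fq$ with dimension vector $d$.
\end{theorem}

\begin{question} (Kinser~\cite{kinser})
Is $t_Q(d)\geq A_Q(d,1)$ for all $Q$ and $d$?
\end{question}

\section{Quivers with arms}\label{arms}

We fix a connected quiver $C$ with vertex set $I$, which we call the
{\em core}, and positive integers $e=(e_i)_{i\in I}$, not all equal to $1$. Put
$n=\sum_i e_i$ and $I'=\{i\in I: e_i\geq 2\}$.

An {\em arm} $j$ at $i\in I$ is a chain of new vertices $j_1,\ldots,j_r$
($r\geq1$), with one arrow, in either direction, between $j_s$ and $j_{s+1}$
for $0\leq s<r$; here $j_0=i$. Let $Q$ be obtained from $C$ by attaching
finitely many arms, and let $d$ be a dimension vector for $Q$ extending $e$.

A representation of $Q$ is {\em admissible} if, on every arm, the maps pointing
towards the core are injective and those pointing away from it are surjective.
This property is preserved by direct sums and summands, and is unaffected by
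extension of the field.

\begin{lemma}\label{admissible}
An indecomposable representation $X$ of $Q$ which is non-zero on the core is
admissible.
\end{lemma}

\pf The restriction of $X$ to $j_0,\ldots,j_r$ is a direct sum of interval
representations. Those intervals which do not contain $j_0$ give proper direct
summands of $X$, so there are none. Intervals containing $j_0$ have the
required injectivity and surjectivity.~$\Box$

\medskip
Both sides of (\ref{ineq}) therefore vanish unless $d$ is weakly decreasing
along each arm, and we assume this from now on.

Let $j$ be an arm at $i$. Put $(\alpha_0,\beta_0)=(0,r+1)$. Let
$(\alpha_{s+1},\beta_{s+1})$ be $(\alpha_s,\beta_s-1)$ if the arrow between
$j_s$ and $j_{s+1}$ points towards the core, and $(\alpha_s+1,\beta_s)$
otherwise. A flag
$$0=V_0\subseteq V_1\subseteq\cdots\subseteq V_{r+1}=X_i$$
defines an admissible representation of the arm, with
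$X_{j_s}=V_{\beta_s}/V_{\alpha_s}$ and the natural maps. Conversely, an
admissible representation determines a flag: start with $0\subseteq X_{j_r}$
and move towards the core, taking images or preimages and adjoining the whole
space or zero. These constructions are mutually inverse equivalences.

The numbers $\nu_s=\dim V_s/V_{s-1}$ are determined by $d$. Let $\Fl_j$ be the
variety of flags of this type in $F^{e_i}$, and put
$$N_j=\frac{e_i!}{\prod_s\nu_s!},\qquad
\delta_j=\dim\Fl_j=\sum_{s<s'}\nu_s\nu_{s'}.$$
The isomorphism classes of admissible representations of dimension vector $d$
are then the orbits of $G=\prod_{i}\GL_{e_i}$ on
$$Y=Y_d=\Rep(C,e)\times\prod_j\Fl_j .$$
Their morphisms are the morphisms of representations of $C$ which respect all
the flags.

We call the arm $j$ {\em proper} if $\Fl_j$ is not a point, that is, if
$0<d_{j_s}<e_i$ for some $s$. In this case
\begin{equation}\label{delta}
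e_i-1\leq\delta_j\leq\tfrac12e_i(e_i-1).
\end{equation}
For $i\in I'$, let $K_i$ be the number of proper arms at $i$, which we assume
to be positive, and let $D_i$ be the sum of their $\delta_j$. Put
$$k=\min_{i\in I'}K_i,\qquad N=\prod_jN_j,\qquad P=\prod_{i\in I'}K_i^{e_i-1}.$$

\noindent{\bf Remark on Notation:} All constants implied by the symbol $O$
depend only on $C$ and $e$. They do not depend on $F$, or on the number,
lengths, orientations or dimensions of the arms.

\medskip
\noindent{\bf Example:} Our running example is the $k$-subspace quiver with
$d=(2;1,\ldots,1)$. The core is a single vertex, $Y=(\mathbb{P}^1)^k$,
$N=2^k$ and $P=k$.

\section{Schubert cells and spanning trees}\label{cells}

Let $(v_a)_{a\in\Omega_i}$ be the standard basis of $F^{e_i}$, indexed by a
totally ordered set $\Omega_i$, and let $\Omega$ be the disjoint union of the
$\Omega_i$. Write $E_{ba}$ for the matrix unit sending $v_a$ to $v_b$. Let
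$T\subseteq G$ be the diagonal torus and $W\subseteq G$ the group of
permutation matrices, so that $|W|=\prod_ie_i!$.

A {\em level function} for an arm $j$ at $i$ is a map
$\ell:\Omega_i\rightarrow\{1,\ldots,r+1\}$ taking each value $s$ exactly
$\nu_s$ times. There are $N_j$ of these. Each defines a coordinate flag
$V^\ell$, with $V^\ell_s$ spanned by the $v_a$ such that $\ell(a)\leq s$. By
symmetry, for distinct $a,b\in\Omega_i$ the proportion of level functions with
$\ell(a)<\ell(b)$ is
\begin{equation}\label{prob}
p_j=\frac{\delta_j}{e_i(e_i-1)},\qquad\mbox{and $p_j\geq\dfrac1n$ if $j$ is proper.}
\end{equation}

An {\em inversion} of $\ell$ is a pair $b<a$ with $\ell(b)>\ell(a)$. The
corresponding $E_{ba}$ span a nilpotent algebra $\mathfrak n_\ell$. The group
$1+\mathfrak n_\ell$ acts simply transitively on the Schubert cell containing
$V^\ell$, and these cells partition $\Fl_j$. We parametrize the cell by
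$$z\longmapsto(1+z)^{\pm1}V^\ell\qquad(z\in\mathfrak n_\ell),$$
taking the sign $+$ if the arrow between $j_0$ and $j_1$ points towards the
core, and $-$ otherwise. Both parametrizations are $T$-equivariant.

Let $\sigma=(\ell_j)$ be a choice of a level function for every arm. We obtain
a partition of $Y$ into $N$ cells
$$Y_\sigma\cong\Rep(C,e)\times\prod_j\mathfrak n_{\ell_j}.$$
Each coordinate on $Y_\sigma$ is a matrix entry in some position $(b,a)$, and
$t\in T$ multiplies it by $t_bt_a^{-1}$. Let $\Gamma_\sigma$ be the multigraph
on $\Omega$ with an edge between $a$ and $b$ for each such coordinate (compare
\cite{glrv}). Each edge belongs either to the core or to a proper arm.

\begin{definition}
A {\em pair} is a pair $(\sigma,\theta)$ in which $\theta$ is a spanning tree of
$\Gamma_\sigma$. We write $\Theta$ for the number of pairs.
\end{definition}

We shall also need a contracted version of this number. Call a set partition
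$\rho$ of $\Omega$ {\em internal} if each of its parts lies in one $\Omega_i$.
Let $r_i(\rho)$ be $e_i$ minus the number of parts in $\Omega_i$. Let
$\Theta_\rho$ be the number of $(\sigma,\theta)$ in which $\theta$ is a
spanning tree of the graph $\Gamma_\sigma/\rho$ obtained by identifying the
vertices in each part. If the only part of $\rho$ which is not a singleton is
$\{a,b\}$, we write $\Theta_{ab}$. Finally, put
$$\kappa=\sum\ \prod_{(i\rightarrow i')}e_ie_{i'},$$
where the sum is over the spanning trees of $C$ and the product is over the
arrows of the tree. If $C$ has one vertex then $\kappa=1$.

\begin{lemma}\label{count}
(a) For internal $\rho$, each $\Gamma_\sigma/\rho$ has
$O(P\prod_{i\in I'}K_i^{-r_i(\rho)})$ spanning trees.\\
(b) We have
$$\Theta=N\kappa\prod_{i\in I'}\frac1{e_i}\Big(\frac{D_i}{e_i-1}\Big)^{e_i-1}
\big(1+O(k^{-1})\big).$$
In particular, $NP=O(\Theta)$ for large $k$.\\
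(c) For $i\in I'$ and large $k$, we have
$$\sum_{\{a,b\}\subseteq\Omega_i}\Theta_{ab}=
\frac{e_i(e_i-1)^2}{D_i}\,\Theta\,\big(1+O(k^{-1})\big).$$
\end{lemma}

\pf Put $s_i=e_i-1-r_i(\rho)$. A spanning tree of $\Gamma_\sigma/\rho$ contains
at most $s_i$ edges from the arms at $i$. Once the arms which it uses have been
chosen, there are $O(1)$ possibilities for the tree. This proves (a). It also
shows that the trees using fewer than $s_i$ different arms at some $i$
contribute $O(Nk^{-1}\prod_{i\in I'}K_i^{s_i})$ to $\Theta_\rho$.

In any other tree, the arm edges lie on different arms and form a spanning tree
of each $\Omega_i/\rho$. The core edges then lie over a spanning tree of $C$,
and can be chosen in $\kappa$ ways. Fix the ends in $\Omega_i$ of the $s_i$ arm
edges at $i$. We sum, over all assignments of these edges to different arms,
the proportion of choices of level functions for which they are inversions. By
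(\ref{prob}) the result is
$$x_i^{s_i}\big(1+O(K_i^{-1})\big),\qquad\mbox{where }\
x_i=\sum_{j\ {\rm at}\ i}p_j=\frac{D_i}{e_i(e_i-1)}\geq\frac{K_i}n.$$
By Cayley's formula there are $e_i^{e_i-2}$ trees on $\Omega_i$, which gives
(b). For $\Theta_{ab}$, the possible choices of ends correspond to the trees on
$\Omega_i$ containing the edge $\{a,b\}$. Summing over $\{a,b\}$ counts each
tree $e_i-1$ times, and there is one factor $x_i$ fewer than in (b). This
gives~(c).~$\Box$

\medskip
\noindent{\bf Example:} In the running example $\Gamma_\sigma$ has two
vertices, joined by one edge for each factor in which $Y_\sigma$ is the open
cell of $\mathbb{P}^1$. So $\Theta=k2^{k-1}$ and $\Theta_{12}=2^k$.

\section{The tree modules arising from spanning trees}

Given a pair $(\sigma,\theta)$, let $y(\sigma,\theta)\in Y_\sigma$ have
coordinate $1$ on the edges of $\theta$ and $0$ elsewhere, and let
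$X(\sigma,\theta)$ be the corresponding representation. As $\theta$ is a tree,
the $T$-orbit of $y(\sigma,\theta)$ consists of all the points of $Y_\sigma$
with support $\theta$. In particular, different pairs give different
$T$-orbits.

\begin{lemma}\label{basis}
The representation $X(\sigma,\theta)$ has a coefficient quiver which is a tree.
\end{lemma}

\pf We use the standard bases on the core. Suppose that the arm $j$ has flag
$gV^\ell$, where $g=(1+z)^{\pm1}$. At $j_s$, for $s\geq1$, take the classes of
the vectors $gv_a$ with $\alpha_s<\ell(a)\leq\beta_s$, and label them by $a$.
All the maps of the arm except the first are then coordinate inclusions or
projections.

If the first arrow points towards the core, its matrix consists of the columns
$a$ of $g=1+z$ with $\ell(a)\leq r$. Otherwise it consists of the rows $b$ of
$g^{-1}=1+z$ with $\ell(b)\geq2$. A non-zero entry $z_{ba}$ has
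$\ell(a)<\ell(b)$, so in both cases all the non-zero entries of $z$ occur.

Thus the basis vectors on an arm with label $a$ form a path attached to $v_a$.
Contracting these paths turns the coefficient quiver into $\theta$, so it is a
tree.~$\Box$

\medskip
In general these representations may be decomposable, and many of them may be
isomorphic. The next condition gives us control over both points.

\begin{definition}
We call $\sigma=(\ell_j)$, and any pair $(\sigma,\theta)$, {\em separated} if,
for every $i$ and every ordered pair of distinct elements $a,b\in\Omega_i$,
there are at least $2n$ arms $j$ at $i$ with $\ell_j(a)<\ell_j(b)$.
\end{definition}

\begin{lemma}\label{most}
The number of pairs which are not separated is $O(NPk^{-2})$.
\end{lemma}

\pf Fix $i,a,b$. By (\ref{prob}), the proportion of the $\sigma$ for which the
condition fails is at most
$\sum_{s<2n}\binom{K_i}{s}(1-1/n)^{K_i-s}$, which is $O(K_i^{-2})$. Each
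$\Gamma_\sigma$ has $O(P)$ spanning trees by Lemma~\ref{count}(a).~$\Box$

\begin{lemma}\label{rigid}
Let $(\sigma,\theta)$ be a separated pair.\\
(a) If $(\sigma',\theta')$ is any pair and $g\in G$ takes $y(\sigma,\theta)$ to
$y(\sigma',\theta')$, then $g\in WT$.\\
(b) Every endomorphism of $X(\sigma,\theta)$ is a scalar.
\end{lemma}

\pf Call an arm idle if it carries no edge of $\theta$ or of $\theta'$. At most
$2n-2$ arms are not idle. On an idle arm, both points have a coordinate flag.

Let $a\neq b$ in $\Omega_i$. Since $\sigma$ is separated, some idle flag of
$y(\sigma,\theta)$ has a member which contains $v_a$ but not $v_b$. Hence the
line $Fv_a$ is an intersection of members of idle flags. Its image under $g$ is
the intersection of the corresponding members for $y(\sigma',\theta')$, so it
is a coordinate line. This proves (a).

Taking $(\sigma',\theta')=(\sigma,\theta)$, we see that every endomorphism
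preserves each line $Fv_a$. After adding a scalar we can assume that it is
invertible, and so is an element $t\in T$ fixing $y(\sigma,\theta)$. Then
$t_a=t_b$ along each edge of $\theta$, so $t$ is a scalar.~$\Box$

\begin{prop}\label{lower}
We have $t_Q(d)\geq\Theta/|W|-O(NPk^{-2})$.
\end{prop}

\pf Each separated pair gives a tree module, by Lemmas~\ref{basis}
and~\ref{rigid}(b). By Lemma~\ref{rigid}(a), at most $|W|$ pairs give a module
isomorphic to it. Now apply Lemma~\ref{most}.~$\Box$

\section{An upper bound for the number of tree modules}

We next show that almost every tree module arises in this way. Call a pair
$(\sigma,\theta)$ {\em simple} if $\theta$ has at most one edge on each arm.
Let $\mathcal E\subseteq Y$ be the union of the $T$-orbits of the points
$y(\sigma,\theta)$ for simple pairs.

If $\ell(a)<\ell(b)$ and $c\neq0$, then
$$(1+cE_{ba})V^\ell=(1+c^{-1}E_{ab})V^{\ell'},$$
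where $\ell'$ is obtained from $\ell$ by exchanging its values at $a$ and $b$.
We say that such a flag {\em joins} $a$ and $b$. The two elements form an
inversion of either $\ell$ or $\ell'$, and $(1+cE_{ba})^{-1}=1-cE_{ba}$. So the
flags of this kind are precisely those with one non-zero coordinate in their
cell. It follows that $y\in\mathcal E$ if and only if
\begin{itemize}
\item[(E1)] each flag of $y$ is a coordinate flag or joins two elements of
$\Omega$, and
\item[(E2)] these joins and the non-zero entries on the core form a spanning
tree on $\Omega$.
\end{itemize}
These conditions do not involve the orderings of the $\Omega_i$, so
$\mathcal E$ is stable under $W$.

\begin{lemma}\label{simple}
At most $\Theta/|W|+O(NPk^{-2})$ orbits of $G$ meet $\mathcal E$.
\end{lemma}

\pf If a simple pair is separated then, by Lemma~\ref{rigid}(b), no element
$w\neq1$ of $W$ preserves its $T$-orbit. Its $G$-orbit therefore contains the
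points of $|W|$ different pairs. The remaining pairs are counted by
Lemma~\ref{most}.~$\Box$

\begin{prop}\label{upper}
We have $t_Q(d)\leq\Theta/|W|+O(NPk^{-1})$.
\end{prop}

\pf Let $X$ be a tree module, written in a tree basis with non-zero entries
equal to $1$. Identify its basis on the core with $\Omega$. By
Lemma~\ref{admissible}, it defines a point $y\in Y$.

Each matrix on an arm has maximal rank. A non-zero term of a maximal minor
matches the basis at the outer end of the arrow injectively into the basis at
the inner end. Choose such a matching for each arrow. This labels the basis
vectors on the arms by elements of $\Omega$. The matched entries alone would
give each arm a coordinate flag $V^{\ell_j}$; put $\sigma=(\ell_j)$. Call the
other non-zero entries {\em extra}. Contracting the matched entries, we see
that the extra entries form a spanning tree on $\Omega$. In particular, at most
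$e_i-1$ of them lie on arms at $i$.

Suppose first that, for every $i$, there are $e_i-1$ proper arms at $i$ with an
extra entry. Then each of them has exactly one. If it is in position $(b,a)$,
the matrix containing it is $(1+E_{ba})\iota$ or $\pi(1+E_{ba})$, where $\iota$
is a coordinate inclusion and $\pi$ a coordinate projection. The labels $a$ and
$b$ both occur at the inner end of this arrow and at all vertices between it
and the core, so $1+E_{ba}$ commutes with the intervening maps. The flag of the
arm is therefore $(1\pm E_{ba})V^{\ell_j}$.

If we had $\ell_j(b)\leq\ell_j(a)$, this flag would be $V^{\ell_j}$. Deleting
the entry would then split $\Omega$ into two parts along which $y$ decomposes,
which is impossible. So each of these flags joins its two labels, and
$y\in\mathcal E$. Lemma~\ref{simple} bounds the number of such $X$.

In the remaining case, there are $N$ choices for $\sigma$, $O(Pk^{-1})$ choices
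for the set of proper arms with extra entries, and $O(1)$ choices for the
matrices on the core. It is enough to show that each of these arms has $O(1)$
possible flags. Contracting an arrow whose matrix is the identity does not
change the set of subspaces in the flag. There are at most $2n$ other arrows on
the arm, and their matrices have size at most $n$ and entries $0$ and $1$. This
leaves $O(1)$ possibilities.~$\Box$

\section{Functions on the lattice of partitions}

The Kac polynomial will appear as an alternating sum of rational functions with
poles at $q=1$. We keep track of the cancellations by means of the M\"obius
algebra of the partition lattice (see~\cite[Chapter 3]{stanley}).

Let $B$ be a non-empty finite set. Order its partitions by refinement, with
least element $\hat0$ (all parts singletons) and greatest element $\hat1$. A
partition $\pi$ with $s$ parts has rank $\rk\pi=|B|-s$, and the M\"obius
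function satisfies $\mu(\pi,\hat1)=(-1)^{s-1}(s-1)!$. We have
$\rk(\rho\vee\rho')\leq\rk\rho+\rk\rho'$.

For a function $f$ from partitions of $B$ to $\mathbb{Q}[[h]]$, define
$\hat f$ by $f(\pi)=\sum_{\rho\leq\pi}\hat f(\rho)$. In particular,
$\hat f(\hat1)=\sum_\pi\mu(\pi,\hat1)f(\pi)$.

\begin{definition}
The function $f$ is {\em regular} if $h^{\rk\rho}$ divides $\hat f(\rho)$ for
all $\rho$. We then write $f^*(\rho)$ for the coefficient of $h^{\rk\rho}$ in
$\hat f(\rho)$.
\end{definition}

For non-empty $A\subseteq B$, let $\rho_A$ be the partition into $A$ and
singletons. Let $1_A(\pi)$ be $1$ if $\rho_A\leq\pi$ and $0$ otherwise.

\begin{lemma}\label{regular}
(a) If $f_1,\ldots,f_s$ are regular, then so is their product, and
$$(f_1\cdots f_s)^*(\rho)=\sum f_1^*(\rho_1)\cdots f_s^*(\rho_s),$$
summed over all $\rho_1,\ldots,\rho_s$ with join $\rho$ whose ranks add up to
$\rk\rho$.\\
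(b) Suppose that $f=\exp(\sum_Ag_A1_A)$, where each $g_A$ is divisible by $h$
and by $h^{|A|-1}$. Then $f$ is regular, $f^*(\hat0)=1$, and for $|A|=2$ the
number $f^*(\rho_A)$ is the coefficient of $h$ in $g_A$. Moreover,
$\hat f(\rho)=0$ unless $\rho$ is a join of partitions $\rho_A$ with
$g_A\neq0$.
\end{lemma}

\pf We have
$\widehat{f_1f_2}(\rho)=\sum_{\rho_1\vee\rho_2=\rho}\hat f_1(\rho_1)\hat f_2(\rho_2)$,
and (a) follows from the subadditivity of the rank. The function
$\widehat{1_A}$ is $1$ at $\rho_A$ and $0$ elsewhere, so each $g_A1_A$ is
regular. Regular functions are closed under sums, products and $h$-adic limits,
so $f$ is regular, with $\hat f$ supported as stated. The two values of $f^*$
can be read off from $f\equiv1+\sum_Ag_A1_A \bmod h^2$.~$\Box$

\section{The value of the Kac polynomial at 1}

In this section varieties and groups are taken over $\Fq$, and $|\cdot|$
denotes the number of $\Fq$-points. Rational functions of $q$ are expanded in
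$h$ by putting $q=\exp h$.

Let $d'$ run over the dimension vectors for $Q$ which are weakly decreasing
along the arms. Such a vector, if non-zero, is non-zero on the core. Let
$c_{d'}(q)$ be the sum, over the isomorphism classes of admissible
representations $X$ of dimension vector $d'$, of the proportion of unipotent
elements in $\operatorname{Aut}X$. Define $L_{d'}(q)$ by
$$\log\sum_{d'}c_{d'}(q)z^{d'}=\sum_{d'\neq0}L_{d'}(q)z^{d'}.$$
We use the following form of Hua's formula~\cite{hua}; see also~\cite{hlrv}
for comet-shaped quivers. Since we have restricted it to admissible
representations, we include the proof.

\begin{prop}\label{hua} (Hua)
We have
$$A_Q(d,q)=(q-1)\sum_{m\mid d}\frac{\mu(m)}m\,L_{d/m}(q^m),$$
where $m$ runs over the common divisors of the entries of $d$.
\end{prop}

\pf Let $X=\bigoplus_sX_s^{n_s}$, where the $X_s$ are pairwise non-isomorphic
indecomposables and $\operatorname{End}X_s$ has residue field of degree $l_s$
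over $\Fq$. The proportion of unipotent elements in $\operatorname{Aut}X$ is
the same as in $\prod_s\GL_{n_s}(\mathbb{F}_{q^{l_s}})$. The group
$\GL_b(\Fq)$ has $q^{b(b-1)}$ unipotent elements~\cite{fh}, and Euler's
identity gives
$$\sum_{b\geq0}\frac{q^{b(b-1)}}{|\GL_b|}x^b=\prod_{s\geq1}(1-xq^{-s})^{-1}
=\exp\sum_{m\geq1}\frac{x^m}{m(q^m-1)}.$$
Indecomposables with residue degree $l$ correspond to Galois orbits of size $l$
of absolutely indecomposable representations. Multiplying over the admissible
indecomposables and using Lemma~\ref{admissible}, we obtain
$$L_{d'}(q)=\sum_{m\mid d'}\frac{A_Q(d'/m,q^m)}{m(q^m-1)}.$$
The result follows by M\"obius inversion.~$\Box$

\medskip
Now let $d'=d/m$. Let $\lambda$ be a unipotent conjugacy class in
$\prod_i\GL_{e_i/m}$, represented by an element $u$ in Jordan form, and let $B$
be the set of its Jordan blocks. For $A\subseteq B$, let $b_{i,s}(A)$ be the
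number of blocks in $A$ of size $s$ at the vertex $i$, and put
$w_A=\prod_{i,s}b_{i,s}(A)!$. The centralizer $Z_A$ of the restriction of $u$
to the blocks in $A$ has order
\begin{equation}\label{cent}
|Z_A|=q^{\sum\min(|\beta|,|\beta'|)}\prod_{i,s}\ \prod_{t=1}^{b_{i,s}(A)}(1-q^{-t}),
\end{equation}
where the sum is over the ordered pairs of blocks $\beta,\beta'\in A$ at the
same vertex, and $|\beta|$ is the size of $\beta$
(see~\cite[II.1]{macdonald}).

A point of $\Rep(C,e/m)$, or a flag, {\em splits along} a partition $\pi$ of
$B$ if it is preserved by the projection onto the span of each part. Let
$f_C(\pi)$ be the number of points of $\Rep(C,e/m)$ which are fixed by $u$ and
split along $\pi$. Let $f_j(\pi)$ be the corresponding number for the flag
variety of the arm $j$ in $Y_{d'}$. Put
$$\gamma(\pi)=\prod_{A\in\pi}\frac{(q-1)^{|A|}w_A}{|Z_A|},\qquad
f_\lambda=\gamma\,f_C\prod_jf_j.$$

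\begin{lemma}\label{log}
We have
$\displaystyle L_{d'}(q)=\sum_\lambda\frac{\hat f_\lambda(\hat1)}{w_B\,(q-1)^{|B|}}$,
where $B$ depends on $\lambda$ as above.
\end{lemma}

\pf For any dimension vector $d''$, an automorphism of an admissible
representation is unipotent if and only if it is so on the core. Hence
$c_{d''}(q)$ is the sum of $|Y_{d''}^{u}|/|Z(u)|$ over representatives $u$ of
the unipotent classes, where $Z(u)$ is the centralizer.

Expand the logarithm. Its $s$th term has coefficient $(-1)^{s-1}/s$, and is a
sum over sequences of $s$ non-zero dimension vectors with sum $d'$, each with a
unipotent class. Fix the sequence of classes, and let $\lambda$ be their direct
sum. This sequence arises from $w_B/\prod_{A\in\pi}w_A$ ordered partitions
$\pi$ of $B$. For any one of them, summing the product of the numbers of fixed
points over all ways of sharing out the dimensions on the arms gives
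$f_C(\pi)\prod_jf_j(\pi)$. Finally, a partition with $s$ parts has $s!$
orderings, and $s!\,(-1)^{s-1}/s=\mu(\pi,\hat1)$.~$\Box$

\begin{lemma}\label{fixed}
The functions $f_C$ and $f_j$ are regular, and all values of $f_C^*$ and
$f_j^*$ are $O(1)$. The number $f_j^*(\hat0)$ counts the coordinate flags fixed
by $u$. If $j$ is an arm at $i$ and $f_j^*(\rho)\neq0$ with $\rho\neq\hat0$,
then $j$ is proper and every non-singleton part of $\rho$ consists of blocks at
$i$.
\end{lemma}

\pf Let $f$ be one of these functions. Its values are polynomials in $q$ with
integer coefficients. For $f_C$ they are powers of $q$, and for $f_j$ they are
sums of products of Hall polynomials~\cite[II.4]{macdonald}. Repetitions in a
flag do not affect them, so only $O(1)$ different functions occur.

Let $\Fq^B$ act by scalars on the Jordan blocks. For a point $x$ fixed by $u$,
the elements of $\Fq^B$ preserving $x$ form a unital subalgebra. This is the
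algebra of functions constant on the parts of some partition $\rho(x)$, and $x$
splits along $\pi$ if and only if $\rho(x)\leq\pi$. So $\hat f(\rho)$ is the
number of points with $\rho(x)=\rho$.

The group $(\Fq^\times)^B$ commutes with $u$, and permutes these points in
orbits of size $(q-1)^{\rk\rho}$. Thus $(q-1)^{\rk\rho}$ divides $\hat f(\rho)$
for every prime power $q$, and hence divides it as a polynomial. So $f$ is
regular. The last assertion of the lemma is clear from the definition of
$\rho(x)$. Finally, the $u$-stable subspaces of a Jordan block are coordinate
subspaces, which gives the value of $f_j^*(\hat0)$.~$\Box$

\begin{lemma}\label{gamma}
The function $\gamma$ is regular and $\gamma^*(\hat0)=1$. Suppose that $m=1$
and $u=1$, so that $B=\Omega$. Then $\gamma^*(\rho)=0$ unless $\rho$ is
internal, and $\gamma^*(\rho)=-\frac32$ for each internal $\rho$ of rank $1$.
\end{lemma}

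\pf Let $\psi(x)=\log\big(x/(1-\exp(-x))\big)=x/2+\cdots$. By (\ref{cent}), the
factor of $\gamma(\pi)$ belonging to a part $A$ has logarithm
$$|A|\log\frac{q-1}h-h\sum\min(|\beta|,|\beta'|)
+\sum_{i,s}\sum_{t=1}^{b_{i,s}(A)}\psi(th).$$
This vanishes when $h=0$ or $A$ is empty. Its coefficient of $h^l$ is a
polynomial of degree at most $l+1$ in the indicator variables of the elements
of $A$. It can therefore be written as
$\sum_{\emptyset\neq A'\subseteq A}g_{A'}$, with $g_{A'}$ divisible by $h$ and
by $h^{|A'|-1}$. Also $g_{A'}=0$ unless the blocks in $A'$ lie at one vertex.
So Lemma~\ref{regular}(b) applies.

If $m=1$ and $u=1$, put $b_i=|A\cap\Omega_i|$. The coefficient of $h$ is then
$$\sum_i\Big(\frac{b_i}2-b_i^2+\frac{b_i(b_i+1)}4\Big)
=-\frac32\sum_i\binom{b_i}2,$$
which gives the last assertion.~$\Box$

\medskip
Thus every $f_\lambda$ is regular. Letting $q\rightarrow1$ in
Proposition~\ref{hua} and Lemma~\ref{log}, we obtain the exact formula
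\begin{equation}\label{exact}
A_Q(d,1)=\sum_{m\mid d}\frac{\mu(m)}{m^2}\sum_\lambda\frac{f_\lambda^*(\hat1)}{w_B},
\end{equation}
in which the number of terms is $O(1)$.

\begin{prop}\label{kac}
We have
$$A_Q(d,1)=\frac1{|W|}\Big(\Theta-\frac32\sum_{i\in I'}\
\sum_{\{a,b\}\subseteq\Omega_i}\Theta_{ab}\Big)+O(NPk^{-2}).$$
\end{prop}

\pf Consider first the term of (\ref{exact}) with $m=1$ and $u=1$, for which
$w_B=|W|$. A point of $Y_\sigma$ splits along $\pi$ if and only if its
coordinates vanish on all edges between different parts. Hence
$$f_C\prod_jf_j=\sum_\sigma\ \prod\big(1+(q-1)1_{\{a,b\}}\big),$$
where the product is over the edges of $\Gamma_\sigma$, and $a,b$ are the ends
of the edge. Multiplying by $\gamma$ and applying Lemma~\ref{regular}(a), we
get
$$f_\lambda^*(\hat1)=\sum_{\rho\ {\rm internal}}\gamma^*(\rho)\,\Theta_\rho.$$
By Lemma~\ref{gamma}, the partitions of rank at most $1$ give the expression in
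the statement. By Lemma~\ref{count}(a), the others contribute $O(NPk^{-2})$.

Now take any other term of (\ref{exact}), and put $N_j'=f_j^*(\hat0)$. We have
$1\leq N_j'\leq N_j$. We claim that, for some $i\in I'$, every proper arm $j$
at $i$ satisfies $N_j'\leq(1-1/n)N_j$. If $m=1$, then $uv_a=v_a+v_b$ for some
distinct $a,b$ in some $\Omega_i$. A coordinate flag $V^\ell$ fixed by $u$ has
$\ell(b)\leq\ell(a)$, and the claim follows from (\ref{prob}). If $m\geq2$, a
proper arm has $M\geq2$ level functions for $d/m$. Concatenating $m$ of them
gives a level function for $d$, so $N_j'\leq M\leq M^m/2\leq N_j/2$. As
$n\geq2$, the claim holds in this case too.

Expand $f_\lambda^*(\hat1)$ by Lemma~\ref{regular}(a), and consider a non-zero
summand, in which the arm $j$ has the partition $\rho_j$. The ranks of the
$\rho_j$ for the arms at a vertex $i$ add up to the rank of their join, since
otherwise the ranks could not add up to $\rk\hat1$ in total. By
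Lemma~\ref{fixed}, this join has rank at most $e_i-1$. So at most $e_i-1$ arms
at $i$ have $\rho_j\neq\hat0$, and they are proper. There are therefore $O(P)$
non-zero summands, each of which is $O(\prod_jN_j')$. It follows that
$$f_\lambda^*(\hat1)=O\big(NP(1-1/n)^k\big)=O(NPk^{-2}),$$
as required.~$\Box$

\medskip
\noindent{\bf Example:} In the running example, (\ref{exact}) has two terms.
The class $u=1$ gives $\frac12(k2^{k-1}-\frac32\,2^k)$, and the single Jordan
block gives $1$. So
$$A_Q(d,1)=(k-3)2^{k-2}+1.$$
For $k=3,4$ we recover the values $1$ and $5$ for $D_4$ and $\widetilde D_4$.

\section{Comparison of the two counts}

Our main result now follows. Recall that $k$ is the least number of proper arms
at a core vertex of dimension at least $2$. Put
$$\varepsilon=\frac32\sum_{i\in I'}\frac{e_i(e_i-1)^2}{D_i}.$$
By (\ref{delta}) we have $\varepsilon=O(k^{-1})$, and a vertex with $K_i=k$
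contributes at least $3(e_i-1)/k$. Thus $\varepsilon\geq3/k$.

\begin{theorem}\label{main}
Let $C$ be a connected quiver, and let $e$ be a dimension vector for $C$ with
positive entries, not all equal to $1$. There is a number $k_0$, depending only
on $C$ and $e$, such that
$$t_Q(d)>A_Q(d,1)$$
whenever $(Q,d)$ is obtained from $(C,e)$ by attaching arms as in
\S\ref{arms}, with $k\geq k_0$. More precisely,
$$1+\varepsilon+O(k^{-2})\ \leq\ \frac{t_Q(d)}{A_Q(d,1)}\ \leq\ 1+O(k^{-1}),$$
and each of $t_Q(d)$ and $A_Q(d,1)$ is
$$N\kappa\prod_{i\in I'}\frac1{e_i\cdot e_i!}\Big(\frac{D_i}{e_i-1}\Big)^{e_i-1}
\big(1+O(k^{-1})\big).$$
\end{theorem}

\pf For large $k$ we have $NP=O(\Theta)$, by Lemma~\ref{count}(b). So
Proposition~\ref{kac} and Lemma~\ref{count}(c) give
$$A_Q(d,1)=\frac\Theta{|W|}\big(1-\varepsilon+O(k^{-2})\big),$$
while Propositions~\ref{lower} and~\ref{upper} give
$$\frac\Theta{|W|}\big(1-O(k^{-2})\big)\leq t_Q(d)\leq
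\frac\Theta{|W|}\big(1+O(k^{-1})\big).$$
The bounds on the ratio follow, and the asymptotic formula comes from
Lemma~\ref{count}(b). Since $\varepsilon\geq3/k$, the ratio exceeds $1$ once
$k$ is large enough.~$\Box$

\medskip
A quiver is {\em comet-shaped} if it is obtained by attaching arms to a single
vertex with $g$ loops, and {\em star-shaped} if moreover $g=0$.

\begin{cor}
Fix $g\geq0$ and $n\geq2$. Consider all comet-shaped quivers with $g$ loops, in
all orientations, and all their dimension vectors which have central entry $n$
and are positive and strictly decreasing along the arms. With finitely many
exceptions, they satisfy $t_Q(d)>A_Q(d,1)$.
\end{cor}

\pf Every arm is proper and has fewer than $n$ new vertices. So only finitely
many of these $(Q,d)$ have fewer than $k_0$ arms.~$\Box$

\medskip
\noindent{\bf Example:} In the running example, let $k\geq4$. A tree module has
$k+1$ non-zero entries, so at most one of its $k$ lines is not a coordinate
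line. Being indecomposable, it has at least three different lines. Hence the
tree modules correspond to the partitions of $\{1,\ldots,k\}$ into three parts,
at least one of which is a singleton, and
$$t_Q(d)=k(2^{k-2}-1)-\binom k2.$$
Therefore $t_Q(d)/A_Q(d,1)=1+3/k+O(k^{-2})$. Here $\varepsilon=3/k$, so the
lower bound in Theorem~\ref{main} is attained.

\end{document}
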